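# A short proof of Savin's theorem on phase transitions with asymptotically flat level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savin proved that a global minimizer of the Allen–Cahn energy is one-dimensional if its zero set is asymptotically flat. We give a short, self-contained proof under the same hypotheses, in every dimension. It uses no improvement of flatness. The main observation is that, wherever the two phases are balanced at scale $R$, the sharp Gaussian $L^1$ Poincaré inequality pinches the monotone energy density between $1-C/R$ and $1$.

## 1. Introduction

Let $W\in C^2([-1,1])$ satisfy
$$W>0\ \text{ on }(-1,1),\qquad W(\pm1)=W'(\pm1)=0,\qquad W''(\pm1)>0.$$
Put
$$e(u)=\tfrac12|\nabla u|^2+W(u),\qquad J(u,\Omega)=\int_\Omega e(u)\,dx .$$
A *global minimizer* is a function $u\in H^1_{\rm loc}(\mathbb R^n;[-1,1])$ that minimizes $J$ on every ball, among $[-1,1]$-valued functions with the same boundary values. We take $n\ge2$. Let $g$ be the solution of $g'=\sqrt{2W(g)}$ with $g(0)=0$. It increases from $-1$ to $1$.

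**Theorem (Savin).** *Let $u$ be a global minimizer. Suppose that there are unit vectors $\xi_k$ and positive numbers $l_k,\theta_k$, with $l_k\to\infty$ and $\theta_k/l_k\to0$, such that*
$$\{u=0\}\cap B_{l_k}\subset\{|x\cdot\xi_k|<\theta_k\}.\tag{1}$$
*Then $u$ is one-dimensional: either $u\equiv\pm1$, or $u(x)=g(x\cdot\xi-c)$ for a unit vector $\xi$ and a constant $c$.*

This is the main theorem of [17] (Theorem 1.1 there, stated precisely as Theorem 4.2). As explained in [17], it implies that global minimizers are one-dimensional for $n\le7$. It also gives De Giorgi's conjecture for $n\le8$ when $u\to\pm1$ as $x_n\to\pm\infty$.

### Previous proofs

The proofs I know of follow one of two routes.

* **The viscosity route** is due to Savin [16], who simplified it in [17]. It constructs radial barriers and proves a Harnack inequality for level sets, using an ABP estimate, a Krylov–Safonov covering argument and $\Gamma$-convergence. A compactness argument with a harmonic limit then gives an improvement of flatness, which is iterated.
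* **The variational route** is due to Wang [19] and follows Allard's regularity theory. It uses the Hutchinson–Tonegawa varifold limit, Lipschitz and harmonic approximation, and an iterated decay estimate for the tilt excess. It ends with the sliding method.

Later extensions to parabolic, gauge-theoretic and anisotropic problems [13, 5, 4] also rest on excess decay. The 2026 classifications of stable solutions [3, 9, 14] concern low dimensions, whereas the Theorem holds in all dimensions.

### What is new

The contribution of this paper is the proof. It uses none of the machinery just listed except a short sliding argument.

The model is the following fact. A minimal hypersurface with density $1$ at infinity is flat, because its density ratio is monotone and is already at least $1$ at scale zero. For a diffuse interface the density at scale zero is $0$, so this argument fails. Two new steps repair it.

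1. If the phases are balanced at a centre $y$ and scale $R$, then the Gaussian density there is at least $1-C/R$. By monotonicity, the rescalings of $u$ then move with speed $O(R^{-3/2})$, which is integrable at infinity (Lemma 3).
2. The implicit function theorem lets us follow a balanced centre along any line transversal to the limiting plane. This carries flatness from one very large scale to all scales $R\ge L$, with $L$ independent of the line (Lemma 4).

The other ingredients are classical:

* Modica's gradient bound [10], proved as in [2];
* his monotonicity formula [11], in the Gaussian form of Huisken and Ilmanen [7, 8];
* the Modica–Mortola inequality [12] and the usual cut-and-paste energy comparison;
* the Maurey–Pisier inequality [15];
* the sliding method, as used for Gibbons' conjecture in [1, 6] and, for the present purpose, in [19].

The principle that a rate in a monotonicity formula controls the drift of rescalings is familiar from the uniqueness of tangent cones; see for instance [18].

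All these ingredients are proved below. We quote only interior elliptic estimates and the strong maximum principle. The argument is global: it bypasses the local improvement-of-flatness estimates of [16, 17, 19] and does not reprove them.

### Conventions

Constants $C$ depend only on $n$ and $W$. Extend $W$ quadratically beyond $\pm1$. Truncation at $\pm1$ does not increase the energy, so the constraint $|u|\le1$ can be dropped, and
$$\Delta u=W'(u).$$
By interior estimates, $\|u\|_{C^{2,1/2}(\mathbb R^n)}\le C$ and $u\in H^3_{\rm loc}$. Let $\mathcal K$ be the closure in $C^2_{\rm loc}$ of the set of translates of $u$. It is compact and consists of solutions with the same regularity.

Let $\gamma$ be the standard Gaussian probability measure on $\mathbb R^n$, and write
$$\|f\|=\int|f|\,d\gamma,\qquad f_{y,R}(x)=f(y+Rx).$$
The symbol $\nabla f_{y,R}$ means the gradient of $f_{y,R}$ in $x$. The bounds on $u$ justify all differentiations under the integral sign and all Gaussian integrations by parts below.

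## 2. The Gaussian density is monotone

Set $\sigma=\int_{-1}^1\sqrt{2W}=\int_{\mathbb R}(g')^2$ and $\kappa=\sqrt{2\pi}/\sigma$. Define
$$\Theta(y,R)=\kappa R\int e(u)(y+Rx)\,d\gamma(x),\qquad I(y,R)=\int(\partial_Ru_{y,R})^2\,d\gamma .$$

**Lemma 1.** *We have $\frac12|\nabla u|^2\le W(u)$ and $\partial_R\Theta\ge\kappa I\ge0$.*

*Proof.* Suppose that $\mu=\sup\big(\frac12|\nabla u|^2-W(u)\big)>0$. By compactness there is $U\in\mathcal K$ for which $P=\frac12|\nabla U|^2-W(U)$ attains the maximum value $\mu$. The equation gives
$$D^2U\,\nabla U=\nabla P+W'(U)\nabla U,\qquad \Delta P=|D^2U|^2-W'(U)^2 .$$
Hence
$$|\nabla U|^2\Delta P\ge|D^2U\,\nabla U|^2-W'(U)^2|\nabla U|^2\ge2W'(U)\,\nabla U\cdot\nabla P .$$
Near the closed set $\{P=\mu\}$ we have $\nabla U\ne0$, so this set is also open, by the strong maximum principle for weak subsolutions. Thus $|\nabla U|^2\ge2\mu$ everywhere. Then $U$ is unbounded along its gradient flow, a contradiction.

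For the second claim write $U=u_{y,R}$ and $\dot U=\partial_RU$. Then $x\cdot\nabla U=R\dot U$, $\Delta U=R^2W'(U)$, and
$$\Theta=\kappa\int\Big(\frac{|\nabla U|^2}{2R}+RW(U)\Big)d\gamma .$$
Differentiating,
$$\frac{\partial_R\Theta}{\kappa}=\int\Big(W(U)-\frac{|\nabla U|^2}{2R^2}\Big)d\gamma+\int\Big(\frac{\nabla U\cdot\nabla\dot U}{R}+RW'(U)\dot U\Big)d\gamma .$$
The first integral is nonnegative by the first claim. The second equals $\int\dot U^2\,d\gamma$, because $\int\nabla U\cdot\nabla\dot U\,d\gamma=\int(x\cdot\nabla U-\Delta U)\,\dot U\,d\gamma$. ∎

## 3. The density is at most one

This is the only section that makes direct use of minimality. First,
$$J(u,B_r(y))\le Cr^{n-1}\qquad\text{for all }y\in\mathbb R^n,\ r>0.\tag{2}$$
For $r\le1$ this holds because $e(u)\le C$. For $r>1$, compare $u$ with $\eta+(1-\eta)u$, where $\eta=\min\{1,\,r-|x-y|\}$. The energy density of this competitor is bounded and vanishes in $B_{r-1}(y)$.

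The same comparison with a planar solution gives a sharp bound. In the next lemma, $a=\pm\infty$ means that the limit is the constant $\pm1$ and the bound is $0$.

**Lemma 2.** *Let $y_k\in\mathbb R^n$, $R_k\to\infty$ and $a\in[-\infty,\infty]$. If $u_{y_k,R_k}\to\operatorname{sgn}(x_n+a)$ in $L^1_{\rm loc}$, then*
$$\limsup_{k\to\infty}\Theta(y_k,R_k)\le\exp(-a^2/2).$$

*Proof.* Let $u_k=u(y_k+\cdot)$ and $h_k(x)=g(x_n+aR_k)$, where $g(\pm\infty)=\pm1$. Let $A(t)$ be the $(n-1)$-dimensional area of $B_t\cap\{x_n=-a\}$. Since $\frac12(g')^2+W(g)=(g')^2$ has integral $\sigma$, Fubini's theorem and dominated convergence give
$$R_k^{1-n}J(h_k,B_{tR_k})\to\sigma A(t)\qquad\text{for every }t>0.$$

Fix $0<s<t$ and put $F_k=e(u_k)+e(h_k)+|u_k-h_k|$. By the hypothesis, (2) and the last display, $\int_{B_{tR_k}}F_k=o(R_k^n)$. The set $B_{tR_k}\setminus B_{sR_k}$ contains $\lfloor(t-s)R_k\rfloor$ disjoint annuli of width one. On one of them, say $B_{r_k}\setminus B_{r_k-1}$, the integral of $F_k$ is therefore $o(R_k^{n-1})$.

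In $B_{r_k}$ compare $u_k$ with $\eta h_k+(1-\eta)u_k$, where $\eta=\min\{1,\,r_k-|x|\}$. This competitor equals $h_k$ in $B_{r_k-1}$. On the annulus its energy density is at most $CF_k$, since $W$ is Lipschitz on $[-1,1]$ and $|u_k-h_k|\le2$. So
$$J(u_k,B_{sR_k})\le J(u_k,B_{r_k})\le J(h_k,B_{tR_k})+o(R_k^{n-1}).$$
Letting $k\to\infty$ and then $t\downarrow s$, we get $\limsup_kR_k^{1-n}J(u_k,B_{sR_k})\le\sigma A(s)$.

Finally, the identity $\exp(-|x|^2/2)=\int_{|x|}^\infty s\exp(-s^2/2)\,ds$ gives
$$\Theta(y_k,R_k)=\frac{(2\pi)^{(1-n)/2}}{\sigma}\int_0^\infty R_k^{1-n}J(u_k,B_{sR_k})\,s\exp(-s^2/2)\,ds .$$
By (2) the integrand is at most $Cs^n\exp(-s^2/2)$. So Fatou's lemma bounds the upper limit by
$$(2\pi)^{(1-n)/2}\int_0^\infty A(s)\,s\exp(-s^2/2)\,ds=(2\pi)^{(1-n)/2}\int_{\{x_n=-a\}}\exp(-|x|^2/2)=\exp(-a^2/2).\qquad∎$$

We now use the hypothesis (1). On each of the two convex sets $B_{l_k}\cap\{\pm x\cdot\xi_k>\theta_k\}$, the function $u$ has a constant sign. After passing to a subsequence and rotating, we may assume that these two signs do not depend on $k$ and that $\xi_k\to(0,\dots,0,1)$.

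Put $\rho_k=\sqrt{(1+\theta_k)l_k}$, so that $\rho_k\to\infty$, $\theta_k/\rho_k\to0$ and $\rho_k/l_k\to0$. Fix any $y$. If $x_n\ne0$, then for large $k$ the point $y+\rho_kx$ lies in the convex set corresponding to the sign of $x_n$. Also, (2) gives $W(u_{y,\rho_k})\to0$, and hence $|u_{y,\rho_k}|\to1$, in $L^1_{\rm loc}$. Therefore $u_{y,\rho_k}$ converges in $L^1_{\rm loc}$ to one of the functions $\pm1$, $\pm\operatorname{sgn}x_n$. The limit does not depend on $y$.

If the limit is constant, Lemmas 1 and 2 give $\Theta\equiv0$. Then $u\equiv\pm1$ and we are done. Otherwise, after a reflection if necessary, the same lemmas give
$$u_{y,\rho_k}\to\operatorname{sgn}x_n\ \text{ in }L^1_{\rm loc}\qquad\text{and}\qquad\Theta(y,R)\le1,\qquad\text{for all }y\in\mathbb R^n,\ R>0.\tag{3}$$
We assume (3) from now on.

## 4. The key estimate

Define
$$G(s)=-1+\frac2\sigma\int_{-1}^s\sqrt{2W},\qquad v=G(u),\qquad m(y,R)=\int v_{y,R}\,d\gamma .$$
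The equation $m(y,R)=0$ says that the two phases are balanced at centre $y$ and scale $R$.

The function $G$ is an increasing homeomorphism of $[-1,1]$. It satisfies $1-|G|\le CW$, because $W(s)$ is comparable to $(1-|s|)^2$. We also have the Modica–Mortola inequality
$$|\nabla v|=\tfrac2\sigma\sqrt{2W(u)}\,|\nabla u|\le\tfrac2\sigma\,e(u).$$
With (3) and the definition of $\Theta$, we obtain for all $y$ and $R$
$$\sqrt{\pi/2}\;\|\nabla v_{y,R}\|\le\Theta(y,R)\le1,\qquad\int W(u_{y,R})\,d\gamma\le\frac CR.\tag{4}$$

**Lemma 3.** *If $m(y,R)=0$, then*
$$\Theta(y,R)\ge1-\frac CR\qquad\text{and}\qquad\|\partial_Rv_{y,R}\|\le CR^{-3/2}.$$

*Proof.* Put $f=v_{y,R}$. We use the rotation argument of Maurey and Pisier. Let $X,Y$ be independent standard Gaussian vectors in $\mathbb R^n$. For each $t$, the vectors $X_t=X\sin t+Y\cos t$ and $X_t'=X\cos t-Y\sin t$ are again independent and standard. Since $\mathbb Ef(Y)=0$, and $\mathbb E|p\cdot X|=\sqrt{2/\pi}\,|p|$ for $p\in\mathbb R^n$,
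$$\|f\|\le\mathbb E|f(X)-f(Y)|\le\int_0^{\pi/2}\mathbb E\,|\nabla f(X_t)\cdot X_t'|\,dt=\sqrt{\pi/2}\;\|\nabla f\|.$$
By (4), the first claim follows:
$$\Theta(y,R)\ge\|f\|\ge1-C\int W(u_{y,R})\,d\gamma\ge1-\frac CR .$$

Next, a change of variables shows that
$$r^{n+2}I(y,r)=(2\pi)^{-n/2}\int\big((z-y)\cdot\nabla u(z)\big)^2\exp\Big(-\frac{|z-y|^2}{2r^2}\Big)dz ,$$
which is nondecreasing in $r$. So Lemma 1, the bound $\Theta\le1$ and the first claim give
$$2^{-n-2}\kappa R\,I(y,R)\le\kappa\int_R^{2R}I(y,r)\,dr\le\Theta(y,2R)-\Theta(y,R)\le\frac CR .$$
Thus $I(y,R)\le CR^{-2}$. Since $\partial_Rv_{y,R}=\frac2\sigma\sqrt{2W(u_{y,R})}\,\partial_Ru_{y,R}$, the Cauchy–Schwarz inequality and (4) yield
$$\|\partial_Rv_{y,R}\|\le CR^{-1/2}\,I(y,R)^{1/2}\le CR^{-3/2}.\qquad∎$$

## 5. Following a balanced centre

We measure flatness, always in the same direction, by
$$D(y,R)=\|v_{y,R}-\operatorname{sgn}x_n\|.$$
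Since $G$ is a homeomorphism fixing $\pm1$, we have $D(y_k,R_k)\to0$ if and only if $u_{y_k,R_k}\to\operatorname{sgn}x_n$ in $L^1_{\rm loc}$. The function $D$ is continuous. The function $m$ is smooth, being a Gaussian convolution. By (4),
$$\|\nabla_yv_{y,R}\|=\frac{\|\nabla v_{y,R}\|}R\le\frac1R,\qquad\text{and hence}\qquad|D(y,R)-D(z,R)|\le\frac{|y-z|}R.\tag{5}$$

Fix a unit vector $\nu$ with $\nu_n>0$.

**Lemma 4.** *For every $\varepsilon>0$ there is $L>0$ such that every line $\ell$ parallel to $\nu$ contains a point $y$ with*
$$D(y,R)\le\varepsilon\qquad\text{for all }R\ge L.$$

*Proof.* We may assume $\varepsilon\le\nu_n^2/8$. Consider
$$Z=\{(y,R)\in\ell\times(0,\infty):\ m(y,R)=0,\ D(y,R)<\varepsilon\}.$$

*Step 1: $Z$ is locally a graph over $R$.* At a point of $Z$ we have $\int(v_{y,R}-\operatorname{sgn}x_n)^2d\gamma\le2\varepsilon$. Write $\partial_\nu m=\nu\cdot\nabla_ym$. Gaussian integration by parts and the Cauchy–Schwarz inequality give
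$$R\,\partial_\nu m=\int(x\cdot\nu)\,v_{y,R}\,d\gamma\ge\int(x\cdot\nu)\operatorname{sgn}x_n\,d\gamma-\sqrt{2\varepsilon}=\sqrt{2/\pi}\;\nu_n-\sqrt{2\varepsilon}\ge\frac{\nu_n}4 .$$
By the implicit function theorem, $Z$ is near each of its points the graph of a smooth function $R\mapsto y(R)\in\ell$. Along such a graph, using (5),
$$|y'|=\frac{|\partial_Rm|}{\partial_\nu m}\le\frac{4R}{\nu_n}\|\partial_Rv_{y,R}\|,\qquad\Big\|\frac d{dR}v_{y(R),R}\Big\|\le\|\partial_Rv_{y,R}\|+\frac{|y'|}R .$$
By Lemma 3 there is therefore a constant $K$, depending only on $n$, $W$ and $\nu_n$, such that
$$|y'(R)|\le KR^{-1/2},\qquad\Big\|\frac d{dR}v_{y(R),R}\Big\|\le KR^{-3/2}.\tag{6}$$
Choose $L$ with $2KL^{-1/2}\le\varepsilon/3$. This choice does not depend on $\ell$.

*Step 2: a starting point.* Fix $z\in\ell$ and let $\delta=\varepsilon/4$. By (3), $D(z,\rho_k)\to0$ and
$$m(z\pm\delta\rho_k\nu,\rho_k)\to\int\operatorname{sgn}(x_n\pm\delta\nu_n)\,d\gamma .$$
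These two limits have opposite signs. Take $R_*=\rho_k>L$ with $k$ large. The intermediate value theorem gives $y_*\in\ell$ with $m(y_*,R_*)=0$ and $|y_*-z|\le\delta R_*$. By (5),
$$D(y_*,R_*)\le D(z,\rho_k)+\delta\le\varepsilon/3.$$

*Step 3: continuation.* Continue the graph in $Z$ through $(y_*,R_*)$, in both directions, to a maximal open interval of values of $R$. For $R\ge L$ in this interval, (6) shows that $y'$ is bounded and that
$$D(y(R),R)\le\frac\varepsilon3+\int_L^\infty Kr^{-3/2}\,dr\le\frac{2\varepsilon}3 .$$
If the interval had an endpoint in $[L,\infty)$, the graph would converge there to a point of $Z$, and Step 1 would extend it. So the interval contains $[L,\infty)$.

For $R\ge L$, (6) gives $|y(R)-y(L)|\le2KR^{1/2}$. By (5),
$$D(y(L),R)\le\frac{2\varepsilon}3+2KR^{-1/2}\le\varepsilon .$$
So $y(L)$ is the required point. ∎

We now turn this into a pointwise statement.

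**Lemma 5.** *For every $\beta\in(0,1)$ there is $T>0$ such that, for all $U\in\mathcal K$, $x\in\mathbb R^n$ and $t\ge T$,*
$$U(x)\le-\beta\qquad\text{or}\qquad U(x+t\nu)\ge\beta.\tag{7}$$

*Proof.* We claim that for some $\varepsilon>0$, the conditions $D(y,R)\le\varepsilon$ and $R\ge1/\varepsilon$ imply
$$u(y+R\nu)\ge\beta\qquad\text{and}\qquad u(y-R\nu)\le-\beta.$$

If not, there are $y_k$ and $R_k\to\infty$ such that $u_{y_k,R_k}\to\operatorname{sgn}x_n$ in $L^1_{\rm loc}$ and, say, $u_{y_k,R_k}(\nu)<\beta$. (The other case is symmetric.) Since $u_{y_k,R_k}\to1$ in $L^1$ near $\nu$, the intermediate value theorem gives points $p_k\to\nu$ with $u_{y_k,R_k}(p_k)=\beta$ for large $k$.

Put $z_k=y_k+R_kp_k$. Since $u(z_k)=\beta$ and $u$ is Lipschitz, $\Theta(z_k,1)\ge c>0$ with $c$ independent of $k$. On the other hand, for each fixed $\delta>0$,
$$u_{z_k,\delta R_k}(x)=u_{y_k,R_k}(p_k+\delta x)\to\operatorname{sgn}(x_n+\nu_n/\delta)\quad\text{in }L^1_{\rm loc}.$$
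Lemmas 1 and 2 give
$$c\le\limsup_k\Theta(z_k,\delta R_k)\le\exp\big(-\nu_n^2/(2\delta^2)\big).$$
This is false for small $\delta$, which proves the claim.

Apply Lemma 4 with this $\varepsilon$, and enlarge $L$ so that $L\ge1/\varepsilon$. Every line parallel to $\nu$ then contains a point $y$ such that $u(y+s\nu)\ge\beta$ for $s\ge L$ and $u(y+s\nu)\le-\beta$ for $s\le-L$. Hence $u$ satisfies (7) with $T=2L$. Property (7) is preserved by translations and by pointwise limits, so it holds for every $U\in\mathcal K$. ∎

## 6. Sliding, and the end of the proof

Choose $0<b<\beta<1$ such that $W'$ is strictly increasing on $[-1,-b]$ and on $[b,1]$. Let $T$ be given by Lemma 5. The function
$$M(t)=\sup_{x\in\mathbb R^n}\big(u(x)-u(x+t\nu)\big)$$
is continuous, and $U-U(\cdot+t\nu)\le M(t)$ for all $U\in\mathcal K$. We show that the set $S=\{t>0:M(t)>0\}$ is empty.

Let $t\in S$. By compactness there is $U_t\in\mathcal K$ such that $U_t-U_t(\cdot+t\nu)$ attains the maximum value $M(t)$ at the origin. Its Laplacian there is nonpositive. So
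$$W'(U_t(0))\le W'(U_t(t\nu)),\qquad\text{although}\qquad U_t(0)>U_t(t\nu).$$
These two values of $U_t$ therefore cannot both lie in $[-1,-b]$, nor both in $[b,1]$. Hence
$$U_t(0)>-b\qquad\text{and}\qquad U_t(t\nu)<b.\tag{8}$$
By (7), this forces $t<T$.

Suppose that $S\ne\emptyset$, and let $\tau=\sup S\in(0,T]$. By continuity, $M(\tau)=0$. Let $U\in\mathcal K$ be a limit of $U_t$ along a sequence in $S$ tending to $\tau$. Then $w=U-U(\cdot+\tau\nu)$ satisfies
$$w\le0,\qquad w(0)=0,\qquad|\Delta w|\le C|w|.$$
By the strong maximum principle, $w\equiv0$. Passing to the limit in (8), we find that $U(j\tau\nu)=U(0)\in[-b,b]$ for every integer $j$. This contradicts (7) when $j\tau\ge T$.

So $S$ is empty, which means that $\partial_\nu u\ge0$. This holds for every unit vector $\nu$ with $\nu_n>0$, and by continuity also when $\nu_n=0$. In the latter case it applies to both $\nu$ and $-\nu$, so $\partial_\nu u=0$.

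Hence $u(x)=\phi(x_n)$ with $\phi$ nondecreasing, and $\phi(\pm\infty)=\pm1$ by (3). The quantity $\frac12(\phi')^2-W(\phi)$ is constant, and its behaviour at infinity shows that it is zero. Thus $\phi'=\sqrt{2W(\phi)}$, so $\phi$ is a translate of $g$. The Theorem is proved. ∎
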